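# Many body localization at strong disorder: exact level statistics of the entanglement spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the level statistics of the entanglement spectrum of an interacting spin chain in a strong disorder limit. The system is the nearest neighbor Ising chain with random couplings, random longitudinal fields and broadly distributed transverse fields. We prove that the entanglement level spacings of every eigenstate become independent and follow the semi-Poisson law $P(s)=4se^{-2s}$, which in this context was previously known only as a fit to numerical data. The law arises because the $k$th entanglement energy is the sum of the $k$th members of two separately sorted, locally Poisson sequences, one from each side of the cut. Neither criticality nor many body resonances are needed. The result extends to the unitary symmetry class, to Floquet systems, and to higher dimensional models whose Ising couplings have arbitrarily weak tails. We also obtain the exact law for inequivalent subsystems, which interpolates between semi-Poisson and Poisson, and show that the lowest levels of a periodic chain do not repel.

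## I. Introduction

A strongly disordered quantum system that is isolated from its environment can fail to equilibrate, even when its constituents interact. This phenomenon, many body localization [1], has been established for certain spin chains under an assumption on their level spacings [2,3]. Its standard spectral signature is the absence of repulsion between energy levels.

The eigenstates themselves carry a second spectrum. The eigenvalues of $-\ln\rho_A$, where $\rho_A$ is the reduced density matrix of a subsystem, form the *entanglement spectrum* [4]. In thermal states it has random matrix statistics [5,6]. Geraedts, Nandkishore and Regnault [6] found, by diagonalizing systems of up to 18 spins, that entanglement levels continue to repel in the localized phase. Their spacings were well fitted by the semi-Poisson form, in Hamiltonian and Floquet systems alike. These authors interpreted the law as a remnant of criticality and conjectured that many body resonances produce it.

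To our knowledge the law has not been derived for any localized Hamiltonian. Other work has addressed the entanglement density of states [7], the spectrum at first order in a toy model [8], and the statistics of the lowest levels [9]. Closest to our approach is that of Serbyn, Michailidis, Abanin and Papić [10]. They organized the wavefunction by the distance to which spins are disturbed on each side of the cut, argued from this hierarchy that the Schmidt weights decay as a power law, and suggested exploring its consequences for level statistics.

In this work we resolve that hierarchy down to individual levels and prove the semi-Poisson law in a microscopic model. We obtain the joint distribution of any number of consecutive spacings, for all eigenstates of a single sample. The result concerns a limit in which the disorder strength grows with the system size and the number of levels examined. It uses no assumption about localization, and it makes no claim about the thermodynamic limit at fixed disorder.

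The paper is organized as follows. In Sec. II we show that each entanglement energy pairs two excitations of equal rank, one in each subsystem. In Sec. III we deduce that a spacing is a sum of two independent exponential variables. Such a sum is the familiar description of semi-Poisson statistics [11,12], and what is new is its origin in the two sides of the cut. We then turn to higher dimensions and to periodically driven systems. The appendices contain the probabilistic estimates.

## II. Entanglement spectrum of a one dimensional spin chain

### A. The model

We consider an open chain of $N$ spins with the Hamiltonian studied in Ref. [2],

$$
H=\sum_i h_iZ_i+\sum_i J_iZ_iZ_{i+1}+\sum_i\gamma_iX_i,\qquad \gamma_i=e^{-\Gamma\zeta_i}, \tag{1}
$$

where $X_i,Y_i,Z_i$ are Pauli matrices. We have taken the transverse fields to be broad on a logarithmic scale, as in strong disorder renormalization [13], with disorder strength $\Gamma$. One bond is cut, leaving subsystems $A$ and $B$ with $N_A\le N_B$ spins.

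All random variables are independent. The $h_i$ and $J_i$ lie in $[-1,1]$ and have uniformly bounded densities. The $\zeta_i$ in $A$ share a twice continuously differentiable density with compact support in $[1,\infty)$. The same holds in $B$, possibly with a different density. Constants denoted $C$ depend only on these distributions and may change from line to line.

We write the Schmidt coefficients of an eigenstate as $\lambda_k=e^{-\xi_k/2}$, with entanglement energies $\xi_1\le\xi_2\le\cdots$.

### B. Entanglement energies pair excitations of equal rank

Number the sites of each subsystem $1,2,\dots$ outward from the cut. To a set $S\subset A$ of flipped spins we assign the *cost*

$$
a(S)=\sum_i m_i(S)\,\zeta_i,\qquad
m_i(S)=\begin{cases}1,& i\in S,\\ 2,& i\notin S,\ i<\max S,\\ 0,&\text{otherwise,}\end{cases} \tag{2}
$$

with $a(\emptyset)=0$. A spin lying between the cut and the outermost flip must take part in the process, so it flips either once or twice. Let $0=a_1<a_2<\cdots$ be the sorted costs. Define $b(T)$ and $b_k$ in the same way for $T\subset B$.

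**Result 1.** *There is a constant $C_*$ with the following property. If $2\le K\le2^{N_A}$ and $\Gamma\ge NK^{C_*}$, then with probability at least $1-C_*/K$ every eigenstate of Eq. (1) satisfies*

$$
\big|\xi_k-2\Gamma(a_k+b_k)\big|\le NK^{C_*}\qquad\text{for all }k\le K. \tag{3}
$$

The rest of this section proves Eq. (3).

### C. The wavefunction is a graded matrix

At $\gamma=0$ the difference of any two energies contains a term $\pm2h_i$. By a union bound, all such differences exceed $g=8^{-N}$ in modulus with probability at least $1-C2^{-N}$. We assume this from now on.

Treat the $\gamma_i$ as complex variables with $|\gamma_i|\le r=g/(10N)$. Expand the resolvent on a circle of radius $g/2$ around the energy of a configuration $\sigma$. This shows that the spectral projector $P_\sigma$ is analytic in $\gamma$ and within $1/4$ of $|\sigma\rangle\langle\sigma|$ in norm. We divide $P_\sigma|\sigma\rangle$ and $\langle\sigma|P_\sigma$ by $\langle\sigma|P_\sigma|\sigma\rangle^{1/2}$. The resulting right and left eigenvectors are analytic, biorthogonal and of norm less than 2. For real $\gamma$ they are the normalized eigenstates.

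Fix $\sigma$, call its eigenstate $|\psi\rangle$, and set $n_i=(1-\sigma_iZ_i)/2$. Up to a constant,

$$
H=\sum_i\varepsilon_in_i+\sum_iU_in_in_{i+1}+\sum_i\gamma_iX_i=H_A+H_B+U\,n_1^An_1^B. \tag{4}
$$

Here $U$ is the coupling across the cut, and the map from $(h_i,J_i)$ to $(\varepsilon_i,U_i)$ is linear and invertible. The operators $H_A$ and $H_B$ inherit the gap $g$. Let $|S\rangle$ and $|T\rangle$ be their *exact* eigenstates, labeled by the sites with $n_i=1$ at $\gamma=0$. The $\lambda_k$ are the singular values of

$$
\Psi_{ST}=\big(\langle S|\otimes\langle T|\big)|\psi\rangle .
$$

This matrix has two exact properties.

*Parity.* Conjugation by $Z_i$ reverses the sign of $\gamma_i$. Hence $\Psi_{ST}$ is odd in $\gamma_i$ for $i\in S\cup T$, and even otherwise.

*Decoupling.* Suppose $\gamma_j=0$ for a site $j\in A$ with $j\notin S$ and $j<\max S$. Then $n_j=0$ in both $|\psi\rangle$ and $|S\rangle$, and the segment beyond $j$ decouples. Its Hamiltonian is the same in $H$ and in $H_A$, but the two states contain different eigenstates of it. Hence $\Psi_{ST}=0$. The same holds in $B$.

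An even function of $\gamma_j$ that vanishes at zero is divisible by $\gamma_j^2$. With $\gamma^m=\prod_i\gamma_i^{m_i}$ and $|m|=\sum_im_i$, we conclude that

$$
\Psi_{ST}=\gamma^{m(S)}\,G_{ST}(\gamma)\,\gamma^{m(T)},\qquad |G_{ST}|\le8\,r^{-|m(S)|-|m(T)|}, \tag{5}
$$

with $G$ analytic. The bound follows from $|\Psi_{ST}|\le8$ and the maximum principle. At the physical fields the outer factors are $e^{-\Gamma a(S)}$ and $e^{-\Gamma b(T)}$.

### D. Interactions keep the minors from vanishing

Order the rows $S_1,S_2,\dots$ and the columns $T_1,T_2,\dots$ by cost, and let $D_k(\gamma)$ be the leading $k\times k$ minor of $G$. By perturbation theory, $D_k(0)$ is a rational function of the couplings. We show that it is not identically zero. For this it suffices to find one nonzero term of its expansion in the $U_i$, so the physical interactions need not be weak.

Let $\omega_S,\omega_T$ be the excitation energies at $\gamma=0$. Parity and decoupling also show that $\langle S|n_1^A|\emptyset\rangle$ is divisible by $\gamma^{m(S)}$. Call the coefficient of this monomial $u_S$, and define $v_T$ likewise. First order perturbation theory in $U$ gives $G_{\emptyset\emptyset}(0)=1$ and, for all other entries,

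$$
G_{ST}(0)=-U\,\frac{u_Sv_T}{\omega_S+\omega_T}+O(U^2). \tag{6}
$$

Since $S_1=T_1=\emptyset$,

$$
D_k(0)=(-U)^{k-1}\prod_{i=2}^ku_{S_i}v_{T_i}\;\det\left[\frac1{\omega_{S_i}+\omega_{T_j}}\right]_{i,j=2}^k+O(U^k). \tag{7}
$$

The last factor is a Cauchy determinant. It is nonzero because the $\omega_{S_i}$ are distinct, as are the $\omega_{T_j}$.

It remains to show that $u_S\not\equiv0$ for nonempty $S$. We use induction on $\max S$, starting from $u_{\{1\}}=-1/\varepsilon_1$. Suppose $S'=S\setminus\{1\}$ is nonempty, and write $H_A=H_1+H'+U_1n_1n_2$, where $H_1$ acts on site 1 and $H'$ on the remaining sites. Put $s=1$ if $1\in S$ and $s=0$ otherwise. Correcting the bra and the ket to first order in $U_1$ gives

$$
\langle S|n_1|\emptyset\rangle=U_1\langle S'|n_2|\emptyset\rangle\sum_{t=0,1}n_{st}n_{t0}\left[\frac1{(s-t)\varepsilon+\omega}-\frac1{t\varepsilon+\omega}\right]+O(U_1^2).
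$$

Here $\varepsilon$ is the splitting of $H_1$, the $n_{st}$ are the matrix elements of $n_1$ in its eigenbasis, and $\omega$ is the excitation energy of $S'$ in $H'$. To leading order $n_{11}=1$, $n_{01}=n_{10}=-\gamma_1/\varepsilon_1$ and $n_{00}=O(\gamma_1^2)$. Therefore

$$
u_S=U_1u_{S'}\times\begin{cases}-\dfrac1{\omega_{S'}(\omega_{S'}+\varepsilon_1)},&1\in S,\\[3mm] \dfrac2{\varepsilon_1(\omega_{S'}^2-\varepsilon_1^2)},&1\notin S,\end{cases}\qquad+\,O(U_1^2), \tag{8}
$$

where $u_{S'}$ refers to the chain that starts at site 2. This completes the induction.

A nonzero rational function is rarely small. Appendix A shows that, with probability at least $1-1/K$,

$$
|D_k(0)|\ge e^{-K^C}\qquad\text{for all }k\le K\text{ and all }\sigma. \tag{9}
$$

### E. From minors to entanglement energies

The relation between minors and singular values of a graded matrix is well known [14]. We need the following quantitative form.

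The subsets of the first $\lceil\log_2K\rceil$ sites already supply $K$ costs. Hence $|m(S_k)|\le a_k\le C\ln K$ for $k\le K$, and similarly in $B$. Put $c_k=a_k+b_k$ and $\Gamma'=\Gamma-\ln(1/r)\ge\Gamma-CN$.

The product $\lambda_1\cdots\lambda_k$ is the norm of the $k$th exterior power of $\Psi$. Since $\zeta_i\ge1$, Eq. (5) gives $\Psi_{ST}=e^{-\Gamma'a(S)}G'_{ST}e^{-\Gamma'b(T)}$ with $|G'_{ST}|\le8$. Submultiplicativity of the norm then gives

$$
\lambda_1\cdots\lambda_k\le(8\cdot2^{N/2})^k\,e^{-\Gamma'(c_1+\dots+c_k)}.
$$

The same norm is at least the modulus of any $k\times k$ minor, so

$$
\lambda_1\cdots\lambda_k\ge|D_k(\gamma)|\,e^{-\Gamma(c_1+\dots+c_k)}.
$$

By Eq. (5), $|D_k|\le e^{CNK\ln K}$ whenever all $|\gamma_i|\le r$. The Schwarz lemma gives $|D_k(\gamma)-D_k(0)|\le2e^{CNK\ln K-\Gamma'}$ at the physical fields. For large $C_*$ this is less than half the bound in Eq. (9). Thus

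$$
\ln(\lambda_1\cdots\lambda_k)=-\Gamma(c_1+\dots+c_k)+O(NK^C).
$$

Subtracting consecutive values of $k$ proves Result 1.

## III. Entanglement level statistics in the localized regime

### A. Analytical results

We examine the lowest $K$ levels in two regimes. In each we specify the mean density $\nu_k^A$ of the costs at rank $k$, which is derived in Appendix B. The density $\nu_k^B$ is given by the same formula applied to $B$. An overline denotes an average over $\zeta$.

*(a) Long subsystems.* Here $K\to\infty$ with $N_A\ge C\ln K$ for a sufficiently large $C$. The position of the cut is otherwise arbitrary, and

$$
\nu_k^A=\kappa_Ak,\qquad\text{where}\quad\overline{\ln\big(e^{-\kappa_A\zeta}+e^{-2\kappa_A\zeta}\big)}=0. \tag{10}
$$

*(b) The full spectrum.* Here $K=2^{N_A}\to\infty$ with $N_B-N_A$ fixed. In terms of the standard normal density $\varphi$ and distribution function $\Phi$,

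$$
\nu_k^A=2^{N_A}\,\varphi\big(\Phi^{-1}(k/2^{N_A})\big)\Big/\sqrt{N_A\overline{\zeta^2}/4}. \tag{11}
$$

We define the unfolded spacings and a weight by

$$
s_k=\frac{\xi_{k+1}-\xi_k}{2\Gamma(1/\nu_k^A+1/\nu_k^B)},\qquad w_k=\frac{\nu_k^B}{\nu_k^A+\nu_k^B}.
$$

Let $P_w$ be the density of $we+(1-w)e'$, where $e,e'$ are independent exponential variables of unit mean:

$$
P_w(s)=\frac{e^{-s/w}-e^{-s/(1-w)}}{2w-1},\qquad P_{1/2}(s)=4se^{-2s}. \tag{12}
$$

**Result 2.** *In either regime, let $\Gamma\ge NK^{C_*+2}$. For every $p$ and every bounded Lipschitz function $F$,*

$$
\max_{\psi}\left|\frac1K\sum_{k=1}^{K-p}\left[F(s_k,\dots,s_{k+p-1})-\int F(t_1,\dots,t_p)\prod_{i=1}^pP_{w_k}(t_i)\,dt_i\right]\right|\to0 \tag{13}
$$

*in probability, where the maximum runs over all $2^N$ eigenstates. In particular, suppose the $\zeta_i$ have the same distribution on both sides and, in regime (b), that $N_A=N_B$. Then $w_k=1/2$, and the limiting spacings are independent and exactly semi-Poisson.*

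In the notation of Ref. [6], this fixes the two fitted exponents at $\alpha=\gamma=1$. It also gives the mean ratio of adjacent gaps, $\int_0^1 12x^2(1+x)^{-4}dx=1/2$. Finally, it shows that a single eigenstate has the same statistics as a microcanonical average, as observed there.

Equation (13) also gives the departures from semi-Poisson statistics. With unequal disorder on the two sides, regime (a) yields $P_w$ with $w=\kappa_B/(\kappa_A+\kappa_B)$. With equal disorder and $N_B=N_A+j$, the spacing distribution of the full spectrum is $\int_0^1P_{w(q)}(s)\,dq$, where

$$
\frac{w(q)}{1-w(q)}=\frac{2^j\varphi(\Phi^{-1}(2^{-j}q))}{\varphi(\Phi^{-1}(q))}. \tag{14}
$$

The right side grows as $\sqrt j$. The full spectrum therefore approaches Poisson statistics slowly as the cut moves off center.

### B. Level repulsion comes from pairing and does not require resonances

We now prove Result 2. Since $\nu_k^A,\nu_k^B=O(K)$, Result 1 lets us replace $\xi_k$ by $2\Gamma(a_k+b_k)$ with an error $O(1/K)$ in each $s_k$. This removes all dependence on the eigenstate and leaves

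$$
s_k=w_ke_k+(1-w_k)e_k',\qquad e_k=\nu_k^A(a_{k+1}-a_k),\quad e'_k=\nu_k^B(b_{k+1}-b_k). \tag{15}
$$

Random subset sums are known to be Poisson near a prescribed *value* [15]. That is not enough here, because Eq. (15) combines gaps of prescribed *rank*. The same distinction arises for Wigner matrices [16].

Appendices B and C supply the stronger statement. For every fixed $R$, and for all but $o(K)$ of the ranks $k\le K$, the law of $(e_k,\dots,e_{k+R})$ approaches that of independent unit exponentials. The exceptional ranks form a deterministic set. The same holds for the $e_k'$, which are independent of the $e_k$.

At all but $o(K)$ ranks, consecutive $s_k$ are therefore asymptotically independent with density $P_{w_k}$. At such a rank, the average of the bracket in Eq. (13) over the next $R$ ranks has mean modulus $O(\sqrt{p/R})+o(1)$. Averaging over the starting rank and then letting $R\to\infty$ proves Eq. (13).

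The origin of the repulsion is visible in Eq. (15). Both terms are positive, so a small spacing requires a near degeneracy in $A$ and another in $B$ at the same rank. Two independent coincidences have probability of order $s^2$, which is linear repulsion.

No resonance enters this argument. For example, take $h_i\in[1/2,1]$ and $|J_i|\le1/8$. Flipping any set of spins in the classical ground state then costs energy at least $1/2$ per spin, so the ground state is gapped and resonates with nothing. Result 2 applies to it nonetheless. Semi-Poisson entanglement statistics alone therefore imply neither criticality nor many body resonances.

### C. The unitary class

In the extensions that follow we take $\Gamma\to\infty$ first, at fixed $N$. Section II E then gives

$$
\xi_k=2\Gamma(a_k+b_k)+O(1) \tag{16}
$$

whenever $\Psi$ has the analytic graded form of Eq. (5) and all $D_k(0)$ are nonzero. Equation (13) follows as before.

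Replace $X_i$ in Eq. (1) by $X_i+\chi_iY_iZ_{i+1}$, with real $\chi_i$. The loop that flips spins $i,i+1,i,i+1$ now has a complex amplitude proportional to $(1\pm i\chi_i)^2$, whose phase cannot be gauged away. Define $H_A$ by deleting the flip terms of $B$ and freezing $B$ in the configuration $\sigma$, and similarly for $H_B$.

Parity and decoupling hold unchanged. Each $D_k(0)$ is a polynomial in the $\chi_i$, and by Sec. II D it is almost surely nonzero at $\chi=0$. Equations (16) and (13) therefore hold for almost all couplings. In this limit the repulsion remains linear when the Hamiltonian is complex.

### D. Periodic boundary conditions

A ring has two cuts. Let $c_k$ and $c_k'$ be the independent sequences $a_k+b_k$ belonging to them. We claim that, for $N_A\ge C\ln K$, the lowest $K$ values of $\xi/2\Gamma$ converge to the lowest $K$ of the sums $c_i+c_j'$ over *all* pairs $(i,j)$.

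To prove this, switch off the transverse fields at the middle sites of $A$ and $B$. The state factorizes into two open chains, for which the claim follows from Eq. (16).

By decoupling, $\Psi$ is independent of the middle field of $A$ whenever a field in $A$ vanishes on each side of it. Every monomial of $\Psi$ that contains the middle field therefore contains all the fields between it and one of the cuts. The same holds in $B$. Restoring the two fields thus changes $\Psi$, and hence each singular value, by $O(e^{-\Gamma N_A/2})$. This is negligible compared with $\lambda_K=e^{-O(\Gamma\ln K)}$, which proves the claim.

When $|c_2-c_2'|<2$, the second and third levels are $c_2$ and $c_2'$. They are independent and identically distributed, so their spacing has positive density at zero. The lowest levels of a ring thus do not repel, in line with the numerical findings on periodic chains [6,9].

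## IV. Higher dimensional Ising models

Place the spins on any lattice, with any boundary conditions and any division into equal halves. Replace the Ising term by $\sum_{i<j}J_{ij}Z_iZ_j$. We require the couplings of all pairs to have a joint density, but they may decay arbitrarily fast with distance. We again take $\Gamma\to\infty$ first.

Parity alone gives the graded form of Eq. (5), now with $m_i(S)=1$ on $S$ and zero elsewhere. To see that the minors are not identically zero, specialize the couplings between $A$ and $B$ to $U_{ij}=U\alpha_i\alpha_j$. Equations (6) and (7) then hold, with $u_S$ the coefficient of $\prod_{i\in S}\gamma_i$ in $\langle S|\sum_{i\in A}\alpha_in_i|\emptyset\rangle$.

For a given $S$, specialize further to couplings that form a path through $S$, with $\alpha$ supported at one end. Equation (8) shows that $u_S\not\equiv0$. The product in Eq. (7) is therefore a nonzero rational function.

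Equation (16) thus holds almost surely, with $a(S)=\sum_{i\in S}\zeta_i$. These costs have the density in Eq. (11), and Appendix C applies to them. With equal disorder on both sides, the full entanglement spectrum is again semi-Poisson. Dimension plays no role because, in this limit, every Ising coupling dominates the transverse fields.

## V. Floquet systems

Split Eq. (1) into its diagonal part $H_0$ and its transverse part $V$, and consider the two step drive

$$
\mathcal U(\tau)=e^{-i\tau V}e^{-i\tau H_0}.
$$

The origin of time may be shifted to any point in either step. At $\gamma=0$ the eigenphases are almost surely distinct, so the eigenvectors are analytic in $\gamma$. We define the drive of each subsystem by freezing the other one. Parity and decoupling then give the graded form of Eq. (5).

Up to a power of $\tau$, each $D_k(0)$ is a meromorphic function of the variables $\tau h_i,\tau J_i$. As $\tau\to0$ we have $(i/\tau)\ln\mathcal U=H+O(\tau)$, uniformly for small complex $\gamma$. Hence $D_k(0)$ tends to its Hamiltonian value, and the meromorphic function is not identically zero.

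For every $\tau>0$ the minors are therefore nonzero almost surely, and Eqs. (16) and (13) follow. The limiting statistics do not depend on the period or on the origin of time. This contrasts with the thermal phase, where the origin of time can change the ensemble [6].

## VI. Conclusion

We have proved that the entanglement spectrum of an interacting Ising chain has exactly semi-Poisson statistics in a strong disorder limit. Each subsystem supplies a locally Poisson sequence of excitation costs, and the Schmidt decomposition adds the two sequences rank by rank. This accounts for the linear repulsion, the exponential tail, and the insensitivity to the eigenstate and to the symmetry class. It also gives the parameter free laws of Eqs. (12) and (14), which can be tested by moving the cut or by unbalancing the disorder.

Several questions remain open. Our proof requires the entanglement spacings to exceed the corrections in Eq. (3), whereas at fixed $\Gamma$ the spacings shrink as the rank grows. It therefore does not decide what happens at arbitrarily high entanglement energy and fixed disorder. Nor does it cover the Heisenberg chain with the moderate box disorder of Ref. [6], the upper levels of a nearest neighbor ring, or strictly nearest neighbor models in two dimensions. We leave these to future work.

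## Appendix A: Size of the minors

We prove Eq. (9). Condition on the $\zeta_i$, which fixes the order of rows and columns. The first $K$ flip patterns lie within $\ell=C\ln K$ sites of the cut, and $D_k(0)$ can be computed with all other transverse fields set to zero. It depends on $\sigma$ through at most $2\ell+2$ spins, so there are only $K^C$ minors to control.

The energy denominators are at most $16^\ell$ linear forms in $(h,J)$, with integer coefficients and modulus at most $C\ell$. Let $Q$ be their product. A Taylor coefficient of order $p$ of a spectral projector is a sum of residues of products of resolvents, and hence an integer polynomial of degree $p$ in the inverse denominators. Normalizing the eigenvectors introduces denominators dividing $4^p$.

The total order of $D_k(0)$ is $P\le CK\ln K$. Thus $\Pi=(4Q)^PD_k(0)$ is a nonzero integer polynomial of degree $n\le K^C$, and $|4Q|^P\le e^{K^C}$.

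A polynomial of degree $n_1$ in one variable has modulus at least $\delta^{n_1}$ times that of its leading coefficient, unless the variable is within $\delta$ of a root. This exception has probability at most $Cn_1\delta$. Apply this to $\Pi$, then to its leading coefficient in the first variable, and so on. The last coefficient is a nonzero integer, so for $\delta\le1$

$$
\Pr(|\Pi|<\delta^n)\le Cn\delta.
$$

Taking $\delta$ to be a large negative power of $K$ and summing over the minors gives Eq. (9).

## Appendix B: The mean density of costs

Let $\mathcal N(x)$ count the costs not exceeding $x$. Choose a rank $k_0$ with $k_0/K$ bounded away from 0 and 1, and put $x_*=a_{k_0}$ and $\nu=\nu^A_{k_0}$. Set $\kappa=\kappa_A$ in regime (a) and $\kappa=0$ in regime (b). We establish two properties.

**(H1)** For each fixed $y$, $\ [\mathcal N(x_*+y)-k_0]/\nu\to\int_0^ye^{\kappa t}dt$ in probability.

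**(H2)** For some constant $C_0$, with probability tending to one, $\mathcal N(x_*+y)-\mathcal N(x_*-y)\le\nu e^{C_0y}$ for all $y\ge1$.

Consider the patterns with $\max S=j$, weighted by $e^{-\beta a(S)}/\mathcal Z_j(\beta)$. Their exponents $m_1,\dots,m_{j-1}\in\{1,2\}$ are independent. For $\beta$ in a compact set, the characteristic function of the cost has modulus at most $\exp[-c\sum_{i<j}\sin^2(t\zeta_i/2)]$.

For small $t$ this is at most $e^{-c'jt^2}$. On compact sets of $t\ne0$ it is almost surely exponentially small, by the uniform law of large numbers. The Fourier proof of the local limit theorem [17] therefore gives, almost surely and uniformly in $x$ and $\beta$,

$$
\Sigma_j\Pr\nolimits_\beta\big(x<a\le x+y\big)=y\,\varphi\big((x-M_j)/\Sigma_j\big)+o(1). \tag{B1}
$$

Here $M_j$ and $\Sigma_j^2$ are the mean and variance of the cost.

*Regime (b).* Take $\beta=0$. Patterns with $j<N_A-2\log_2N_A$ number $o(\nu)$. For the rest, $M_j=M_{N_A}+O(\ln N_A)$ and $\Sigma_j^2\sim N_A\overline{\zeta^2}/4$. The central limit theorem locates $x_*$, and summing Eq. (B1) over $j$ gives (H1) and (H2) with Eq. (11). The subset sums of Sec. IV are a translate of a single family of this kind.

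*Regime (a).* The relevant costs are those of a semi-infinite chain. Let $\Lambda(\beta)=\overline{\ln(e^{-\beta\zeta}+e^{-2\beta\zeta})}$. This function is decreasing and strictly convex, and its unique zero is $\kappa>0$. Put $\mu=-\Lambda'(\kappa)$. Almost surely $j^{-1}\ln\mathcal Z_j\to\Lambda$, locally uniformly together with its derivatives. Let $\mathcal N_j$ count the patterns with $\max S=j$.

If $|j-x/\mu|\le\delta x$, we can choose $\beta=\kappa+O(\delta)$ such that $M_j=x$. Equation (B1) then gives

$$
\mathcal N_j(x+y)=(1+o(1))\,\frac{\mathcal Z_j(\beta)\,e^{\beta(x+y)}}{\sqrt{2\pi}\,\beta\,\Sigma_j}.
$$

In particular, the term $j=\lfloor x/\mu\rfloor$ is $e^{\kappa x+o(x)}$.

For the remaining $j$ we use $\mathcal N_j(x)\le e^{\beta x}\mathcal Z_j(\beta)$, with $\beta=\kappa+c\delta$ for large $j$ and $\beta=\kappa-c\delta$ for small $j$. For small $c$ these terms sum to at most $e^{(\kappa-c'\delta^2)x}$, which is negligible. Letting $\delta\to0$ gives $\mathcal N(x+y)/\mathcal N(x)\to e^{\kappa y}$ almost surely as $x\to\infty$. This implies (H1) with $\nu=\kappa k_0$, and iterating it with $y=1$ implies (H2).

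In both regimes the relevant costs have the form $v\cdot\zeta$ for distinct $v\in\{0,1,2\}^d$, with $\nu\ge e^{cd}$. In regime (b), $d=N_A$. In regime (a) we keep $d=\lceil C\ln K\rceil$ sites, since longer patterns cost more than $d$.

## Appendix C: Gaps at a fixed rank

Consider levels $x_v=v\cdot\zeta$, with $v$ in a fixed subset of $\{0,1,2\}^d$, sorted as $x_{(1)}<x_{(2)}<\cdots$. Assume $d\to\infty$, $\nu\ge e^{cd}$, (H1) and (H2). Let $W$ be the set of ranks $k_0<k\le k_0+\nu$, and put $\nu_k=\nu+\kappa(k-k_0)$. We prove that, for bounded Lipschitz $F$,

$$
\frac1{|W|}\sum_{k\in W}\Big|\mathbb E\,F\Big(\big[\nu_k(x_{(k+i)}-x_{(k+i-1)})\big]_{i\le p}\Big)-\mathbb E\,F(e_1,\dots,e_p)\Big|\to0, \tag{C1}
$$

where the $e_i$ now denote independent unit exponentials. Covering the ranks between $\delta K$ and $(1-\delta)K$ by such windows, and letting $\delta\to0$, gives the statement used in Sec. III B.

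We borrow from random matrix theory the strategy of adding a small Gaussian perturbation [18]. Let $\zeta'=\zeta+\theta\eta/\sqrt d$, with $\eta$ a standard Gaussian vector. Each level moves by a Gaussian of variance at most $4\theta^2$.

The density $f$ of $\zeta_i$ satisfies $f'^2\le2f\sup|f''|$, so $(\sqrt f)'$ is square integrable. Subadditivity of the squared Hellinger distance then shows that the laws of $\zeta$ and $\zeta'$ differ by $O(\theta)$ in total variation. It therefore suffices to prove statements for $\zeta'$, with errors that vanish as $\theta\to0$.

### 1. The density is uniform on short scales

Divide the line into cells of length $\ell/\nu$, and let $\mathcal N(I)$ count the levels in a cell $I$. We claim that

$$
\frac1\nu\sum_I\Big|\mathcal N(I)-\nu\int_Ie^{\kappa(x-x_*)}dx\Big|\to0 \tag{C2}
$$

in probability as $d\to\infty$ and then $\ell\to\infty$. The sum runs over the cells within distance 2 of $x_*$.

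Fix a small $\theta$, condition on $\zeta$, and let $I_0=[x_*-3,x_*+3]$. By (H2), the expected number of levels that move by more than $1/4$ along a path meeting $I_0$ is $O(\theta\nu)$. With (H1), this shows that the perturbed value $x_*'$ lies within $1/2$ of $x_*$ with probability $1-O(\theta)$.

Let $\mathcal V$ be the set of the $O(\nu)$ vectors with $|x_v-x_*|\le4$. Let $P$ project onto the leading $\lfloor\sqrt d\rfloor$ eigenvectors of $\sum_{v\in\mathcal V}vv^T$, and put $v^\perp=(1-P)v$. The remaining eigenvalues are at most the trace divided by $\sqrt d$, so

$$
\sum_{v,v'\in\mathcal V}(v^\perp\cdot v'^\perp)^2\le\frac{(4d|\mathcal V|)^2}{\sqrt d}.
$$

Call a pair $v\ne v'$ *exceptional* if $|v^\perp\cdot v'^\perp|>d^{7/8}$. There are $O(\nu^2d^{-1/4})$ such pairs.

Choose $c_1>0$ so small that at most $\nu^{1/3}$ points of $\{0,1,2\}^d$ lie within squared distance $12c_1d$ of a given one. Call $v$ *regular* if $v\in\mathcal V$ and $|v^\perp|^2\ge2c_1d$. The projections $Pv$ can be covered by $e^{O(\sqrt d)}$ balls of radius $\sqrt{c_1d}$, and each ball accounts for at most $\nu^{1/3}$ irregular members of $\mathcal V$. Altogether, the expected number of irregular levels landing in $I_0$ is $O(\theta\nu)$.

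Two levels land within $R/\nu$ of each other with probability $O\big(R\sqrt d/(\theta\nu|v-v'|)\big)$. Treating the pairs with $|v-v'|^2\le12c_1d$ separately, we find that the expected number of exceptional pairs that do so is

$$
O\Big(\frac R\theta\big[\nu d^{-1/4}+\nu^{1/3}\sqrt d\,\big]\Big)=o(\nu). \tag{C3}
$$

Now condition also on $P\eta$. The regular levels are Gaussian, with variances between $2c_1\theta^2$ and $4\theta^2$. The sum $\varrho(x)$ of their densities has Lipschitz constant $O(\nu/\theta^2)$. For a nonexceptional pair, the joint density differs uniformly by $o(1)$ from the product of the marginals. Exceptional pairs are controlled by Eq. (C3). Summing variances over the cells of $I_0$ therefore gives

$$
\mathbb E\sum_I\Big(\mathcal N_{\rm reg}(I)-\int_I\varrho\Big)^2\le|\mathcal V|+o(\nu).
$$

By the Cauchy–Schwarz inequality, the expected sum of the absolute deviations is $O(\nu/\sqrt\ell)$.

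To identify $\varrho$, group the cells into intervals of length about $\theta^3$. On each of these $\varrho/\nu$ is constant up to $O(\theta)$, and (H1) for $\zeta'$ gives the number of levels. Hence $\varrho/\nu$ is within $O(\theta+\ell^{-1/2})$ of $e^{\kappa(x-x_*')}$ in mean $L^1$ distance, outside an event of probability $O(\theta)+o(1)$. Letting $\theta\to0$ proves Eq. (C2).

Let $k$ be uniformly distributed in $W$. By (H1), $x_{(k)}$ lies in $[x_*,x_*+1+o(1)]$ and $\nu e^{\kappa(x_{(k)}-x_*)}=\nu_k+o(\nu)$. Equation (C2) then has two consequences, with $d\to\infty$ taken first.

**(U1)** As $M\to\infty$, $\ \nu_k(x_{(k+M)}-x_{(k)})/M\to1$ in probability, and with probability tending to one there are $O(M)$ levels within $M/\nu$ of $x_{(k)}$. This follows by applying Markov's inequality to the errors in the neighboring cells, with $1\ll\ell\ll M$.

**(U2)** As $\delta\to0$, any set of at most $\delta\nu$ intervals of total length at most $\delta$, chosen independently of $k$, contains $x_{(k)}$ with vanishing probability. Indeed, such a set is covered by cells of total length at most $\delta(1+2\ell)$.

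### 2. Nearby levels can be moved independently

We claim that, for each fixed $R$ and with probability tending to one, the vectors of the levels within $R/\nu$ of $x_{(k)}$ have a Gram matrix bounded below by $c_1d$ times the identity.

Work again with $\zeta'$. By Eq. (C3) and (U2), this neighborhood contains no irregular level and no exceptional pair, except with a probability that vanishes with $\theta$. By (U1), the number of levels in it is bounded in probability.

The Gram matrix of the $v^\perp$ thus has bounded size, diagonal entries at least $2c_1d$, and off-diagonal entries of modulus at most $d^{7/8}$. The Gram matrix of the $v$ exceeds it by a positive semidefinite matrix. This proves the claim.

### 3. The gaps are exponential

Fix $M>p$ and a large $L$, and now take $\theta=L/\nu\to0$. Measure lengths in units of $1/\nu$, so that displacements have variance at most $4L^2$. Let $\mathcal T$ be the set of levels initially within $5L^2$ of $x_{(k)}$.

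Call a level *fast* if it moves by more than $L^2$, which has probability at most $2e^{-L^2/8}$. By (H2) and (U2), with probability tending to one as $L\to\infty$, no fast path comes within $5L^2$ of $x_{(k)}$.

In that case no level outside $\mathcal T$ enters or crosses the window of radius $4L^2$, and the position of rank $k$ shifts by at most $L^2$. By (U1) for $\zeta'$, the next $M$ levels lie within a further distance $2M$ with high probability. The perturbed ranks $k,\dots,k+M$ are then the order statistics $y_{(j)},\dots,y_{(j+M)}$ of the new positions $(y_v)_{v\in\mathcal T}$. The index $j$ is determined by $\zeta$ and $k$.

Given $\zeta$ and $k$, the vector $y$ is Gaussian, with covariance at least $c_1L^2$ by part 2. We may therefore write

$$
y_v=y_v^0+\sqrt{c_1}\,L\,g_v,
$$

where the $g_v$ are independent standard Gaussians, independent of $y^0$. Since $|\mathcal T|=O(L^2)$, all $|g_v|\le\sqrt L$ with high probability.

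Condition on $y^0$, on which $M-1$ levels lie strictly between $y_{(j)}$ and $y_{(j+M)}$, and on the positions of the other members of $\mathcal T$. The $M-1$ inner levels are then independent, with Gaussian densities restricted to that interval. Across the interval the logarithms of these densities vary by $O(M/\sqrt L)$. As $L\to\infty$ the inner levels therefore become independent and uniform.

The $M$ gaps, divided by their sum, consequently have the limiting law of $e_i/(e_1+\dots+e_M)$. By (U1), their sum in the original units is $(1+o(1))M/\nu_k$ as $M\to\infty$.

This conditional law is obtained for each fixed $k$. Only the probabilities of the discarded events were averaged over $W$. Taking $d$, $L$ and $M$ to infinity, in that order, proves Eq. (C1).
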